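\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
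\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pfstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Verbitsky's vanishing theorem holds\\[2mm]
for singular symplectic varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Let $X$ be a primitive symplectic variety of dimension $2n$,
and $\cL$ a $\Q$-line bundle on $X$. We prove that $H^p(X,\cL)=0$ for $p>n$ if
$\cL$ has positive degree in some K\"ahler class, and for $p<n$ if it has
negative degree in some K\"ahler class. For manifolds this is a theorem of
Verbitsky. We allow arbitrary symplectic singularities, and need neither
projectivity nor a bound on $b_2$. We deduce that the complement of a
non-zero effective $\Q$-Cartier divisor in a projective $X$ has cohomological
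dimension at most $n$, and obtain a splitting theorem for direct images under
Lagrangian fibrations.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Cohomology of line bundles which are not nef}

In \cite{V}, M. Verbitsky found a vanishing theorem which is peculiar to
hyperk\"ahler geometry. Let $L$ be a line bundle on a compact irreducible
hyperk\"ahler manifold of dimension $2n$. If $L$ has positive degree with
respect to a single K\"ahler class, then all its cohomology above degree $n$
vanishes. On a general K\"ahler manifold such a hypothesis kills only the top
cohomology of the adjoint bundle. The theorem was extended to $L$-valued forms
by Q. Yang \cite{Y}, and was recently used by P. Vikash to detect MBM classes
\cite{Vi}.

Much of hyperk\"ahler geometry has since been carried over to primitive
symplectic varieties, including the Fujiki relations and the Torelli theorems
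(\cite{Sch,BL}). To our knowledge, it was not known whether the vanishing
theorem survives. Some cases are immediate. The proof in \cite{V} works on
orbifolds, and a line bundle can be pulled back to a symplectic resolution when
there is one. For nef line bundles on projective varieties one can use the
Kawamata--Viehweg theorem. The vanishing theorems of B. Tighe \cite{Ti} concern
a different question, namely differential forms at isolated symplectic
singularities.

The difficulty in general is that Verbitsky's argument uses the hyperk\"ahler
metric itself. It cannot be run on a resolution, where the symplectic form
degenerates. On the smooth locus the metric is incomplete, and making it
complete destroys the hyperk\"ahler condition. Moreover, the argument requires
the Hermitian metric on $L$ with harmonic curvature, and this curvature is not
expected to be bounded near the singularities.

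In this paper we prove the theorem for all primitive symplectic varieties. We
work on the smooth locus, and show that harmonic forms there can be
approximated by forms with compact support. No description of the metric near
the singular set is needed.

\subsection{Main results}

\begin{definition}
A {\bf $\Q$-line bundle} on a normal complex space $X$ is a reflexive sheaf
$\cL$ of rank one such that some reflexive power $\cL^{[m]}$, $m>0$, is
invertible. If $X$ is compact of dimension $N$ and $\alpha$ is a K\"ahler class,
the {\bf degree} of $\cL$ is $\deg_\alpha\cL:=c_1(\cL)\cdot\alpha^{N-1}$.
\end{definition}

Primitive symplectic varieties are recalled in Definition \ref{def:psv}. Our
main theorem is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a primitive symplectic variety of dimension $2n$, $\cL$ a $\Q$-line
bundle, and $\alpha$ a K\"ahler class on $X$.
\begin{description}
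\item[(i)] If $\deg_\alpha\cL>0$, then $H^p(X,\cL)=0$ for all $p>n$.
\item[(ii)] If $\deg_\alpha\cL<0$, then $H^p(X,\cL)=0$ for all $p<n$.
\item[(iii)] For any vector bundle $B$ on $X$ and all $m\gg0$, the same
conclusions hold for the cohomology of $B\otimes\cL^{[m]}$.
\end{description}
\end{theorem}

\pf Subsection \ref{sub:proof}. \epf

\begin{remark}
The degree has the same sign as $q(c_1(\cL),\alpha)$, where $q$ is the
Beauville--Bogomolov--Fujiki form. This form is non-degenerate on $H^{1,1}$,
and the K\"ahler cone is open. Hence at least one of (i), (ii) applies whenever
$c_1(\cL)\neq0$ in $H^2(X,\Q)$. If, in addition, $c_1(\cL)$ is orthogonal to a
K\"ahler class, both apply, and the cohomology of $\cL$ is concentrated in
degree $n$. This is the trichotomy of \cite{V}.
\end{remark}

On projective varieties, (i) extends to divisors which are not $\Q$-Cartier,
and (iii) to arbitrary coherent coefficients.

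\begin{theorem}\label{thm:proj}
Let $X$ be a projective primitive symplectic variety of dimension $2n$.
\begin{description}
\item[(i)] If $D$ is a Weil divisor with $D\cdot A^{2n-1}>0$ for some ample
divisor $A$, then $H^p(X,\cO(D))=0$ for $p>n$.
\item[(ii)] If $D$ is a non-zero effective $\Q$-Cartier divisor, then
$H^p(X\setminus D,\cF)=0$ for $p>n$ and every algebraic coherent sheaf $\cF$.
In particular, $D$ meets every subvariety of dimension greater than $n$.
\end{description}
\end{theorem}

\pf Proposition \ref{prop:weil} and Corollary \ref{cor:cd}. \epf

We have not seen the next application even for smooth $X$.

\begin{theorem}\label{thm:split}
Let $X$ be a projective primitive symplectic variety of dimension $2n$ whose
ample cone coincides with the positive cone in $NS(X)_\R$. Let
$\pi:X\to\C P^n$ be a Lagrangian fibration, $H=\pi^*\cO(1)$, and $L$ a
$\pi$-ample line bundle. Assume that $q(L\otimes H^k)\neq0$ for all $k\in\Z$.
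Then $\pi_*L$ is a direct sum of line bundles.
\end{theorem}

\pf Subsection \ref{sub:split}. \epf

\begin{remark}
The bound $p>n$ is sharp. For a Lagrangian fibration of a projective
hyperk\"ahler manifold one has $R^n\pi_*\cO_X=\Omega^n_{\C P^n}$ (\cite{M}),
hence $H^n(X,\pi^*\cO(n+1))\neq0$. Primitivity is also needed. On the product
of a K3 surface and a hyperk\"ahler fourfold, the pullback of an ample bundle
from the surface has $H^4\neq0$.
\end{remark}

\begin{remark}
The local identity behind Theorem \ref{thm:main} is Verbitsky's; we reprove it
in Subsection \ref{sub:identity}. The global inputs are the singular
Calabi--Yau theorem of Eyssidieux, Guedj and Zeriahi \cite{EGZ}, and the strict
positivity of the resulting metric, proved in \cite{CCHSTT}. Computing coherent
cohomology by $L^2$ forms on the smooth locus is a classical method
(\cite{PS,Ru}). The estimates of Section \ref{sec:poisson} are of the kind
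studied in the metric theory of singular K\"ahler--Einstein spaces
(\cite{GPSS,Sz,CCHSTT,FGSW}); we give a direct proof of what we need.
\end{remark}

\section{Primitive symplectic varieties}

This section fixes the notation and states the results which we quote.

\subsection{Symplectic singularities}

\begin{definition}\label{def:psv}
(\cite{Be,BL}) A {\bf primitive symplectic variety} is a connected normal
compact K\"ahler space $X$ with $H^1(X,\cO_X)=0$, such that the space of
holomorphic 2-forms on the smooth locus is spanned by a symplectic form
$\sigma$ which extends holomorphically to a resolution of $X$.
\end{definition}

We write $N=2n$ for the dimension and $M$ for the smooth locus. The form
$\sigma^n$ trivializes $K_X$, and the singularities are canonical, hence
rational and Cohen--Macaulay. The Beauville--Bogomolov--Fujiki form $q$ has
signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\R)$. It is positive on K\"ahler classes
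and satisfies $\beta^{2n}=C q(\beta)^n$ with $C>0$ (\cite{Sch},
\cite[Section 5]{BL}). We use $q$ only in Theorem \ref{thm:split} and in the
remarks.

Fix a K\"ahler form $\omega_X$ in the class $\alpha$. Fix also a resolution
$\rho:Y\to X$ which is an isomorphism over $M$, such that $Y$ has a K\"ahler
form $\omega_Y$ and $E:=Y\setminus M$ is a divisor. Let $s$ be the canonical
section of $\cO(E)$, and choose a Hermitian metric with $|s|\leq1$. We have
\begin{equation}\label{eq:loj}
\rho^*\omega_X\geq C^{-1}|s|^{C}\omega_Y
\end{equation}
for some $C>0$, because $\rho$ is an immersion outside $E$.

\subsection{Singular Ricci-flat metrics}

\begin{theorem}\label{thm:egz}
(\cite{EGZ,Pa}, \cite[Appendix B]{BBEGZ})
Let $F$ be a smooth positive function on $X$ with
$\int_M F(\sigma\wedge\bar\sigma)^n=\alpha^N$. Then there is a bounded
$\omega_X$-plurisubharmonic function $u_F$, smooth on $M$, such that
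$\omega_X+\ddb u_F$ is a K\"ahler form on $M$ with top power
$F(\sigma\wedge\bar\sigma)^n$.
\end{theorem}

Taking $F$ constant, we obtain a Ricci-flat K\"ahler form $\omega$ on $M$.

\begin{theorem}\label{thm:strict}
(Chen, Chiu, Hallgren, Sz\'ekelyhidi, T\^o, Tong, \cite[Theorem 1.1]{CCHSTT})
There is $\epsilon>0$ such that $\omega\geq\epsilon\,\omega_X$.
\end{theorem}

Thus smooth forms on $X$ are bounded with respect to $\omega$. Since $\omega$
has bounded local potentials, Bedford--Taylor theory gives
\begin{equation}\label{eq:bt}
\int_M\beta\wedge\omega^k=\int_Y\beta\wedge\rho^*\omega_X^k
\end{equation}
for every smooth closed $(N-k,N-k)$-form $\beta$ on $Y$. From now on, norms and
integrals on $M$ are taken with respect to $\omega$, and $\|\cdot\|$ is the
$L^2$ norm. The volume of $M$ is finite. We put $\Delta f:=\tr_\omega\ddb f$.

\subsection{The Bochner--Kodaira formulas}

Let $V$ be a Hermitian vector bundle on $M$ with a metric connection
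$\nabla=\nabla'+\nabla''$, decomposed into its $(1,0)$ and $(0,1)$ parts. We
compute in a unitary frame $e_1,\dots,e_N$ of $T^{1,0}M$ which is parallel at
the given point. The {\bf mean curvature} of $V$ is the Hermitian endomorphism
$K=\sum_j[\nabla_j,\nabla_{\bar j}]$. For $u$ with compact support,
\begin{equation}\label{eq:K}
\|\nabla'u\|^2=\|\nabla''u\|^2+(Ku,u).
\end{equation}
As $\omega$ is Ricci-flat, all tensor bundles have $K=0$.

Suppose that $V$ is holomorphic, with the Chern connection and curvature
$\Theta_{j\bar k}=[\nabla_j,\nabla_{\bar k}]$. Let $\epsilon_j$ be the
multiplication by $\bar e^{\,j}$, and $\iota_j$ its adjoint. On $V$-valued
$(0,*)$-forms, $\db=\sum\epsilon_j\nabla_{\bar j}$, and its formal adjoint is
$\vartheta=-\sum\iota_j\nabla_j$. The Bochner--Kodaira formula reads
\begin{equation}\label{eq:BK}
\square:=\db\vartheta+\vartheta\db=(\nabla'')^*\nabla''+\widehat\Theta,
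\qquad \widehat\Theta:=\sum_{j,k}\Theta_{j\bar k}\,\epsilon_k\iota_j .
\end{equation}
For $V$-valued $(N,*)$-forms the Ricci terms cancel, and \eqref{eq:BK} is valid
for every K\"ahler metric.

\section{The Dolbeault complex on the smooth locus}

\subsection{Cut-off functions}

It is well known that $X\setminus M$ has zero capacity (see \cite{So}). We need
a finer statement, which uses that this set has codimension at least two.

\begin{lemma}\label{lem:cutoff}
There are functions $\chi_t\in C_c^\infty(M)$, $t\geq1$, with
$0\leq\chi_t\leq1$, equal to $1$ on any given compact set for large $t$, such
that as $t\to\infty$:
\begin{description}
\item[(i)] $\|\db\chi_t\|\to0$;
\item[(ii)] $\int w\,|\Delta\chi_t|\to0$ for every measurable $w\geq0$ with
$e^w\in L^1(M)$.
\end{description}
\end{lemma}

\pfstep Put $\psi=\log|s|^2$. On $M$, the form $\ddb\psi$ agrees with a smooth
closed form on $Y$ representing $-2\pi[E]$. So
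$|\Delta\psi|\leq C\tr_\omega\omega_Y$, which is integrable by \eqref{eq:bt}.
Also by \eqref{eq:bt}, the integral $\int\Delta\psi$ is proportional to
$\int_E\rho^*\omega_X^{N-1}$. This number is zero, because
$\dim\rho(E)\leq N-2$.

\step{2} Let $A_t=\{-2t\leq\psi\leq-t\}$. Choose a smooth non-decreasing
function $\theta_1$, equal to $0$ on $(-\infty,-3]$ and to $1$ on
$[-\frac12,\infty)$, with $\theta_1'>0$ on $[-2,-1]$. Integration by parts and
dominated convergence give
\[
\frac1t\int\theta_1'(\psi/t)\,|\db\psi|^2=-\int\theta_1(\psi/t)\,\Delta\psi
\longrightarrow-\int\Delta\psi=0 .
\]
Hence $\int_{A_t}|\db\psi|^2=o(t)$. Set $\chi_t=\theta(\psi/t)$, where $\theta$
is smooth and non-decreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on
$[-1,\infty)$. Then (i) holds. The function
\[
\Delta\chi_t=t^{-1}\theta'(\psi/t)\Delta\psi+t^{-2}\theta''(\psi/t)|\db\psi|^2
\]
is supported in $A_t$, and $\int|\Delta\chi_t|=o(1/t)$.

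\step{3} By \eqref{eq:loj} and Theorem \ref{thm:strict}, there is $C$ such that
$|\Delta\chi_t|\leq e^{Ct}$ for all $t\geq 1$. Where $w>2Ct$, we have
$we^{Ct}\leq we^{w/2}\leq2e^w$. Therefore
\[
\int w\,|\Delta\chi_t|\leq2Ct\int|\Delta\chi_t|+2\int_{A_t}e^w ,
\]
and both terms tend to zero. \epf

\subsection{Sections with square integrable $\nabla''$-derivative}

For a bundle $V$ with a metric connection, let $W(V)$ be the completion of the
space of smooth compactly supported sections in the norm
$(\|u\|^2+\|\nabla u\|^2)^{1/2}$.

\begin{proposition}\label{prop:sob}
Assume that the mean curvature of $V$ is bounded. Let $u$ be an $L^2$ section
such that the distribution $\nabla''u$ is in $L^2$. Then $u\in W(V)$.
\end{proposition}

\pfstep Suppose first that $u$ is any smooth section. Put $f=|u|^2$ and consider
the $(0,1)$-forms
\[
a=\sum\langle u,\nabla_ju\rangle\,\bar e^{\,j},\qquad
b=\sum\langle\nabla_{\bar j}u,u\rangle\,\bar e^{\,j}.
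\]
Then $\db f=a+b$, $|a|^2\leq f|\nabla'u|^2$ and $|b|^2\leq f|\nabla''u|^2$.
Differentiating, we find
$\Re\sum\nabla_j(a-b)_{\bar j}=|\nabla'u|^2-|\nabla''u|^2-\langle Ku,u\rangle$.
So for any real $\zeta\in C_c^\infty(M)$,
\[
\int\zeta\,\big(|\nabla'u|^2-|\nabla''u|^2-\langle Ku,u\rangle\big)
=-\Re\int\langle a-b,\db\zeta\rangle .
\]
Fix $R>0$, and let $G(x)=R\log(1+x/R)$ and $g=G'=R/(R+x)$. Take
$\zeta=\chi_t\,g(f)$. The right-hand side becomes
\[
\int\chi_t\,|g'(f)|\,\big(|a|^2-|b|^2\big)
-\Re\int\langle\db G(f)-2g(f)b,\;\db\chi_t\rangle .
\]
We have $g(x)-x|g'(x)|=g(x)^2$ and $g(x)\sqrt x\leq\sqrt R$. With
$C=\sup|K|$, we obtain
\begin{multline}\label{eq:log}
\int\chi_t\,g(f)^2|\nabla'u|^2\leq\int\chi_t\big(|\nabla''u|^2+C|u|^2\big)\\
+\int G(f)\,|\Delta\chi_t|+2\sqrt R\int|\nabla''u|\,|\db\chi_t| .
\end{multline}

\step{2} Now let $u$ be as in the statement. The operator $\nabla''$ has
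injective symbol, so $u\in W^{1,2}_{\rm loc}$. Each term of \eqref{eq:log} is
continuous under $W^{1,2}$-convergence on the support of $\chi_t$. Hence
\eqref{eq:log} holds for $u$. The function $e^{G(f)/R}=1+f/R$ is integrable, so
by Lemma \ref{lem:cutoff} the last two terms tend to zero as $t\to\infty$.
Letting then $R\to\infty$, we get
$\|\nabla'u\|^2\leq\|\nabla''u\|^2+C\|u\|^2<\infty$.

\step{3} The sections $u_R=(1+f/R)^{-1/2}u$ are bounded, and
$|\nabla u_R|\leq2|\nabla u|$. By dominated convergence they tend to $u$ in the
$W^{1,2}$ norm. For fixed $R$, Lemma \ref{lem:cutoff} (i) shows that
$\chi_tu_R\to u_R$ in the same norm. Finally, a $W^{1,2}$ section with compact
support lies in $W(V)$. \epf

As a first consequence we recover the Bochner principle of \cite{GGK,CGGN} for
the symplectic form.

\begin{corollary}\label{cor:hk}
The form $\sigma$ is parallel. After multiplying $\sigma$ by a constant, at
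each point there is a unitary frame in which
$\sigma=\sum_{j=1}^ne^{2j-1}\wedge e^{2j}$.
\end{corollary}

\pf Since $\sigma$ extends to $Y$, we have
$\sigma\wedge\bar\sigma\wedge\omega^{N-2}\leq C\omega_Y^2\wedge\omega^{N-2}$.
Thus $\sigma\in L^2$ by \eqref{eq:bt}. By Proposition \ref{prop:sob}, formula
\eqref{eq:K} applies to $\sigma$, and gives $\nabla\sigma=0$.

The form $\sigma$ and the metric define a parallel antilinear endomorphism $S$
of $T^{1,0}M$, and $-S^2$ is positive Hermitian. Its eigenbundles are parallel
and $S$-invariant. The component of $\sigma$ along each of them is a parallel,
hence holomorphic, 2-form. By primitivity there is only one eigenvalue. \epf

\subsection{Forms with compact support are dense}

Let $\cV=B\otimes\cL$, where $B$ is a vector bundle and $\cL$ a $\Q$-line bundle
on $X$, and let $V=\cV|_M$. We call a Hermitian metric on $V$ {\bf smooth on
$X$} if it is the product of a smooth metric on $B$ and the $m$-th root of a
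smooth metric on an invertible sheaf $\cL^{[m]}$. By Theorem \ref{thm:strict},
such a metric has bounded curvature. In this subsection and the next one, $V$
carries such a metric.

Let $\db$ denote the maximal closed extension of the Dolbeault operator to
$L^2(\Lambda^{0,*}\otimes V)$, and $\db^*$ its Hilbert space adjoint. As in any
Hilbert complex, $D=\db+\db^*$ is self-adjoint on $\Dom\db\cap\Dom\db^*$. We
write $W$ for $W(\Lambda^{0,*}\otimes V)$.

\begin{proposition}\label{prop:dense}
We have $\Dom D=W$. Moreover, an $L^2$ form $u$ belongs to $W$ as soon as the
distribution $(\db+\vartheta)u$ is in $L^2$.
\end{proposition}

\pfstep By \eqref{eq:K} and \eqref{eq:BK}, the graph norm of $D$ is equivalent
to the norm of $W$ on forms with compact support. So $W$ is the domain of the
closure of $D|_{C_c^\infty}$. If $W=\Dom D$, this closure is self-adjoint, and
it coincides with the maximal extension of $\db+\vartheta$. This gives the
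second assertion. By Proposition \ref{prop:sob}, it remains to prove that
$\nabla''u\in L^2$ for each $u\in\Dom D$.

\step{2} Multiplying by the parallel form $\sigma^n$, we identify $(0,*)$-forms
with $(N,*)$-forms. The manifold $M=Y\setminus E$ has a complete K\"ahler form
$\hat\omega$ (\cite[Section 1]{D1}). Let
$\omega_\epsilon=\omega+\epsilon\hat\omega$, and mark the corresponding objects
by the index $\epsilon$. For $(N,*)$-forms one has the pointwise inequality
\begin{equation}\label{eq:mono}
|v|_\epsilon^2\,dV_\epsilon\leq|v|^2\,dV
\end{equation}
(\cite[VIII.6.3]{D2}). The curvature of $V$ is bounded with respect to
$\omega_\epsilon\geq\omega$, uniformly in $\epsilon$. Since $\omega_\epsilon$ is
complete, forms with compact support are dense in $\Dom D_\epsilon$, and
\eqref{eq:BK} gives
\begin{equation}\label{eq:eps}
\|\nabla''_\epsilon v\|_\epsilon^2\leq\|D_\epsilon v\|_\epsilon^2+C\|v\|_\epsilon^2,
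\qquad v\in\Dom D_\epsilon ,
\end{equation}
with $C$ independent of $\epsilon$.

\step{3} Given $u\in\Dom D$, put $z=(D+\sqrt{-1})u$ and
$u_\epsilon=(D_\epsilon+\sqrt{-1})^{-1}z$. Then
\[
\|u_\epsilon\|_\epsilon^2+\|\db u_\epsilon\|_\epsilon^2
+\|\vartheta_\epsilon u_\epsilon\|_\epsilon^2=\|z\|_\epsilon^2\leq\|z\|^2 ,
\]
and $\|\nabla''_\epsilon u_\epsilon\|_\epsilon$ is bounded by \eqref{eq:eps}.
The metrics $\omega_\epsilon$ converge to $\omega$ smoothly on compact sets.
Along a sequence $\epsilon\to0$, the forms $u_\epsilon$ therefore converge
weakly in $L^2_{\rm loc}$ to a form $v$. By lower semicontinuity of the norm,
$v$, $\db v$, $\vartheta v$ and $\nabla''v$ are in $L^2(M)$. Also
$(\db+\vartheta+\sqrt{-1})v=z$.

Let $y\in\Dom\db$. By \eqref{eq:mono}, $y$ lies in the domain of $\db$ for
$\omega_\epsilon$ as well, so
$(u_\epsilon,\db y)_\epsilon=(\vartheta_\epsilon u_\epsilon,y)_\epsilon$. By
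\eqref{eq:mono} again, the $\epsilon$-norms of $y$ and $\db y$ outside a large
compact set are small uniformly in $\epsilon$. We may thus pass to the limit,
and find $(v,\db y)=(\vartheta v,y)$. Hence $v\in\Dom D$. As $D+\sqrt{-1}$ is
injective, $v=u$, and $\nabla''u\in L^2$. \epf

\subsection{$L^2$ cohomology and coherent cohomology}

\begin{proposition}\label{prop:res}
The cohomology of the complex $(L^2(\Lambda^{0,*}\otimes V),\db)$ is
$H^*(X,\cV)$. In particular, it is finite-dimensional, and $\db$ has closed
range.
\end{proposition}

\pf For an open set $U\subset X$, let $\mathcal A^p(U)$ consist of the
$V$-valued $(0,p)$-forms $u$ on $U\cap M$ such that $u$ and $\db u$ are square
integrable near each point of $U$. Smooth functions on $X$ have bounded
differential, so the sheaves $\mathcal A^p$ are fine.

Since $\cV$ is reflexive, its sections over $U$ are the holomorphic sections of
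$V$ over $U\cap M$. They are locally bounded on $U$, as one sees by raising a
section of $\cL$ to the $m$-th power. Hence the kernel of $\db$ on
$\mathcal A^0$ is $\cV$.

To prove exactness in degree $p>0$, take a small Stein open set $U$. We may
assume that $B$ and $\cL^{[m]}$ are trivial near $\overline U$, and that
$\omega=\ddb v$ on $U\cap M$ with $v$ bounded. The trivializations give a flat
metric $h_U$ on $V|_{U\cap M}$. The metric $e^{-v}h_U$ is comparable with the
given one, and its curvature is $\omega\otimes{\rm Id}$. The manifold
$U\cap M=\rho^{-1}(U)\setminus E$ admits a complete K\"ahler metric
(\cite[Section 1]{D1}). On such a manifold, Demailly's theorem
\cite[VIII.6.1]{D2} solves the $\db$-equation in $L^2$ for $(N,p)$-forms with
values in a bundle of curvature $\omega\otimes{\rm Id}$, whether or not
$\omega$ is complete. Multiplication by $\sigma^n$ translates this to
$(0,p)$-forms. So $\mathcal A^*$ is a fine resolution of $\cV$. \epf

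\section{Hermitian metrics of constant mean curvature}\label{sec:poisson}

In this section we construct the metric on $\cL$ required by Verbitsky's
argument. We do not bound its curvature. It will be enough that its connection
differs from a smooth one by a bounded form.

\subsection{The Poisson equation}

\begin{proposition}\label{prop:poisson}
Let $f$ be a bounded smooth real function on $M$ with $\int f=0$. Then
$f=\Delta\phi$ for a smooth real function $\phi$ such that $\phi$ and $|d\phi|$
are bounded.
\end{proposition}

\pfstep Let $W^{1,2}$ be the space of $L^2$ functions with $L^2$ gradient. By
Proposition \ref{prop:sob}, it equals both $W(\cO_M)$ and the domain of $\db$ on
functions. By Proposition \ref{prop:res}, $\db$ has closed range, and its kernel
consists of the constants. So the Poincar\'e inequality holds, and
$\Delta\phi=f$ has a real solution $\phi\in W^{1,2}$. It is smooth by elliptic
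regularity.

\step{2} We construct a barrier from an auxiliary Monge--Amp\`ere equation, in
the spirit of \cite{GPSS}. Choose a compact set $Z\subset M$ and a smooth
positive function $F$ on $X$ of mean value $1$ such that $F=2^N$ outside $Z$. By
Theorem \ref{thm:egz}, there is a bounded smooth function $v\geq0$ on $M$ such
that $\omega+\ddb v$ is positive and has top power $F\omega^N$. The inequality
of arithmetic and geometric means gives $\Delta v\geq N(F^{1/N}-1)$. Thus
$\Delta v\geq N$ outside $Z$, and $\Delta v\geq-N$ everywhere. Integrating
$\Delta(v^2)\geq2|\db v|^2-C$ against $\chi_t$ and using Lemma
\ref{lem:cutoff} (ii), we see that $v\in W^{1,2}$.

The function $w=\phi+v\sup|f|$ lies in $W^{1,2}$, and $\Delta w\geq0$ outside
$Z$. Take $k>\max_Zw$ and put $\eta=\min(\max(w-k,0),1)$. Then
$\int\chi_t\eta\,\Delta w\geq0$, which gives
\[
\int\chi_t|\db\eta|^2\leq\|\db w\|\,\|\db\chi_t\|\longrightarrow0 .
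\]
So $\eta$ is constant. It vanishes on $Z$, hence $w\leq k$. The same argument
applies to $-\phi$, and $\phi$ is bounded.

\step{3} Let $P_t$ and $\vec P_t$ be the semigroup $e^{-tD^2}$ of the trivial
bundle, acting on functions and on $(0,1)$-forms respectively. They satisfy
$\db P_t=\vec P_t\db$ on $W^{1,2}$. By Proposition \ref{prop:dense},
\eqref{eq:K} and \eqref{eq:BK}, the quadratic form of $D^2$ has domain $W$ and
equals $\frac12\|\nabla u\|^2$. So $D^2$ is the Friedrichs extension of
$\frac12\nabla^*\nabla$. For these extensions on any Riemannian manifold, $P_t$
is sub-Markovian and $|\vec P_tu|\leq P_t|u|$ (\cite{HSU},
\cite[Chapter VII]{G}). Therefore
\begin{equation}\label{eq:BE}
|\db P_tg|^2\leq P_t\big(|\db g|^2\big),\qquad g\in W^{1,2}.
\end{equation}

\step{4} We apply the standard semigroup argument of \cite[Section 4.7]{BGL}.
Let $g$ be a bounded real function, and $0\leq\zeta\in C_c^\infty(M)$. For
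$0<r<t$, the functions $g_r=P_{t-r}g$ and $\zeta_r=P_r\zeta$ lie in the algebra
$L^\infty\cap W^{1,2}$ and in the domain of $D^2$. Integration by parts and
\eqref{eq:BE} give
\[
\frac{d}{dr}\int\zeta_r\,g_r^2=2\int\zeta_r\,|\db g_r|^2
=2\int\zeta\,P_r\big(|\db g_r|^2\big)\geq2\int\zeta\,|\db P_tg|^2 .
\]
Integrating in $r$, we obtain $2t\,|\db P_tg|^2\leq P_t(g^2)\leq\sup|g|^2$.

Finally, $(1+D^2)\phi=\phi-f$, so that
$\phi=\int_0^\infty e^{-t}P_t(\phi-f)\,dt$. Hence
\[
|\db\phi|\leq\sup|\phi-f|\int_0^\infty\frac{e^{-t}}{\sqrt{2t}}\,dt<\infty .
\]
This proves the proposition. \epf

\subsection{The harmonic metric on a $\Q$-line bundle}

Let $h_0$ be a metric on $\cL|_M$ which is smooth on $X$. We identify the
curvature of a line bundle with the real form
$\sqrt{-1}\sum\Theta_{j\bar k}e^j\wedge\bar e^{\,k}$. Put
\[
c:=2\pi\,\frac{\deg_\alpha\cL}{\alpha^N}.
\]

\begin{corollary}\label{cor:metric}
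There is a smooth function $\phi$ on $M$, with $\phi$ and $|d\phi|$ bounded,
such that the curvature $\Theta$ of $h=e^{-\phi}h_0$ is square integrable and
satisfies $\tr_\omega\Theta=Nc$.
\end{corollary}

\pf The curvature $\Theta_0$ of $h_0$ is bounded. By \eqref{eq:bt}, the mean
value of $\tr_\omega\Theta_0$ is $Nc$. Apply Proposition \ref{prop:poisson} to
$f=Nc-\tr_\omega\Theta_0$. Then $\Theta=\Theta_0+\ddb\phi$ has trace $Nc$. The
form $\db\phi$ and its image $(\db+\vartheta)\db\phi=-f$ are in $L^2$. By
Proposition \ref{prop:dense}, $\nabla\db\phi\in L^2$, and so $\Theta\in L^2$.
\epf

\section{The vanishing theorem}

\subsection{The quaternionic Kodaira--Nakano identity}\label{sub:identity}

The computations of this subsection are local, and are due to Verbitsky
\cite{V}. Let $V$ be any Hermitian holomorphic bundle on $M$, and normalize
$\sigma$ as in Corollary \ref{cor:hk}. Let $\sL$ be the multiplication by
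$\bar\sigma$ on $V$-valued $(0,*)$-forms, and $\sL^*$ its adjoint. Both
operators are parallel, and $[\sL,\sL^*]=p-n$ in degree $p$. Define
\[
\delta:=[\sL,\vartheta]=\sum_j(\iota_j\bar\sigma)\wedge\nabla_j,
\qquad
\tau:=\sum_{j,k}\Theta_{j\bar k}\,\epsilon_k\iota_j\bar\sigma .
\]
The operator $\delta$ obeys the Leibniz rule, and $\tau$ is a $(0,2)$-form with
values in $\operatorname{End}V$. We use the letter $\tau$ also for the operator
of multiplication by this form. Braces denote the anticommutator.

\begin{proposition}\label{prop:identity}
Let $\delta^*$ be the formal adjoint of $\delta$. Then
\begin{gather}
[\sL^*,\delta]=\vartheta,\qquad\delta^2=0,\qquad\{\db,\delta\}=-\tau,
\label{eq:rel}\\
\square=\{\delta,\delta^*\}+[\tau,\sL^*].\label{eq:KN}
\end{gather}
\end{proposition}

\pf We have $[\sL,\db]=0$, hence $[\sL^*,\vartheta]=0$. The Jacobi identity
gives $[\sL^*,\delta]=[[\sL^*,\sL],\vartheta]=\vartheta$, because $\vartheta$
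lowers the degree by one. Since $[\sL,\delta]=0$, we get
$2\delta^2=[\sL,[\sL,\vartheta^2]]=0$. Next, $\{\db,\delta\}=[\sL,\square]$. By
\eqref{eq:BK}, this equals $[\sL,\widehat\Theta]=-\tau$. Finally,
$\delta^*=[\db,\sL^*]$, and therefore
\[
\{\delta,\delta^*\}=[\{\db,\delta\},\sL^*]+\{\db,[\sL^*,\delta]\}
=-[\tau,\sL^*]+\square .
\]
This is \eqref{eq:KN}. \epf

\subsection{The curvature of the harmonic metric}

\begin{proposition}\label{prop:tau}
For the metric $h$ of Corollary \ref{cor:metric}, one has $\tau=2c\,\bar\sigma$.
\end{proposition}

\pf Here $\tau$ is a scalar form, and it is square integrable because $\Theta$
is. By \eqref{eq:rel}, multiplication by $\tau$ commutes with $\db$ and with
$\delta$. By the Leibniz rule, $\db\tau=0$ and $\delta\tau=0$, where the
operators are now those of the trivial bundle. The forms $\iota_j\bar\sigma$ are
orthonormal, so $\sL^*\tau=\tr_\omega\Theta=2nc$ is constant. Consequently
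\[
\vartheta\tau=\sL^*\delta\tau-\delta\,\sL^*\tau=0 .
\]
By Proposition \ref{prop:dense}, $\tau\in W$. We may then apply \eqref{eq:BK}
and \eqref{eq:K} to $\tau$, and conclude that it is parallel. Thus $\bar\tau$ is
a holomorphic 2-form on $M$. By primitivity, $\tau$ is a constant multiple of
$\bar\sigma$. Since $\sL^*\bar\sigma=n$, the constant is $2c$. \epf

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

\noindent{\bf Step 1:\ } Let $\cV=B\otimes\cL^{[m]}$ with $m\geq1$, and fix a
smooth metric $h_B$ on $B$. Equip $V=\cV|_M$ with the metric $h_B\otimes h^m$,
where $h=e^{-\phi}h_0$ is given by Corollary \ref{cor:metric}. By Proposition
\ref{prop:tau}, the form $\tau$ of this bundle is $\tau_B+2mc\,\bar\sigma$. The
operator $[\tau_B,\sL^*]$ is bounded by a constant $C_B$ which does not depend
on $m$. We may take $C_B=0$ when $B=\cO_X$ has the constant metric. For a
compactly supported $(0,p)$-form $u$, the identity \eqref{eq:KN} gives
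\begin{equation}\label{eq:apriori}
\|\db u\|^2+\|\vartheta u\|^2\geq\big(2mc\,(p-n)-C_B\big)\|u\|^2 ,
\end{equation}
where the norms and $\vartheta$ refer to $h_B\otimes h^m$.

\step{2} Since $\phi$ is bounded, the metrics $h_B\otimes h^m$ and
$h_B\otimes h_0^m$ define the same $L^2$ complex. By Proposition \ref{prop:res},
every class in $H^p(X,\cV)$ is represented by an $L^2$ form $u$ with
$\db u=0$ and $\vartheta u=0$.

Let $\vartheta_0$ be the formal adjoint of $\db$ for the metric
$h_B\otimes h_0^m$, which is smooth on $X$. The difference
$\vartheta-\vartheta_0$ is, up to a constant, the contraction with
$\partial\phi$. This is a bounded operator. Hence $(\db+\vartheta_0)u\in L^2$.
By Proposition \ref{prop:dense}, there are compactly supported smooth forms
$u_k$ of degree $p$ with $u_k\to u$, $\db u_k\to\db u$ and
$\vartheta_0u_k\to\vartheta_0u$ in $L^2$. Then $\vartheta u_k\to\vartheta u$ as
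well, so \eqref{eq:apriori} holds for $u$. It follows that $H^p(X,\cV)=0$
whenever
\[
2mc\,(p-n)>C_B .
\]
The number $c$ has the sign of $\deg_\alpha\cL$. Taking $B=\cO_X$ and $m=1$, we
obtain (i) and (ii). Taking $m>C_B/(2|c|)$, we obtain (iii). \epf

\section{Applications}

\subsection{Weil divisors}

We start with a Lefschetz theorem which requires no ampleness.

\begin{corollary}
Let $D$ be a non-zero effective $\Q$-Cartier Weil divisor on a primitive
symplectic variety $X$ of dimension $2n$, considered as a subspace of $X$. The
restriction $H^p(X,\cO_X)\to H^p(D,\cO_D)$ is bijective for $p\leq n-2$ and
injective for $p=n-1$. In particular, $H^0(D,\cO_D)=\C$ if $n\geq2$.
\end{corollary}

\pf The ideal sheaf $\cO(-D)$ is a $\Q$-line bundle of negative degree. Apply
Theorem \ref{thm:main} (ii) and the long exact sequence. \epf

\begin{proposition}\label{prop:weil}
Let $X$ be projective, and $D$ a Weil divisor with $D\cdot A^{2n-1}>0$ for some
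ample $A$. Then $H^p(X,\cO(D))=0$ for $p>n$.
\end{proposition}

\pf The variety $X$ is klt. Take a small $\Q$-factorialization and run the
minimal model program for $D$ over $X$ (\cite{BCHM}). We obtain a small
projective birational morphism $\mu:X'\to X$ such that the strict transform $D'$
is $\Q$-Cartier and $\mu$-nef. Since $\mu$ is small, $X'$ is again a primitive
symplectic variety, and $\mu_*\cO(D')=\cO(D)$. The divisor $D'-K_{X'}$ is
$\mu$-nef and $\mu$-big, so $R^i\mu_*\cO(D')=0$ for $i>0$ by the relative
Kawamata--Viehweg theorem (\cite[1-2-5, 1-2-6]{KMM}). Thus
$H^p(X,\cO(D))=H^p(X',\cO(D'))$.

Let $A'$ be ample on $X'$. For small $\epsilon>0$, the divisor $D'$ has positive
degree with respect to the ample class $\mu^*A+\epsilon A'$. It remains to apply
Theorem \ref{thm:main} (i) on $X'$. \epf

\subsection{Cohomological dimension}

In the terminology of \cite{To}, the next statement says that a line bundle of
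positive degree is $n$-ample.

\begin{proposition}\label{prop:nample}
Let $X$ be projective, $L$ a line bundle of positive degree in some K\"ahler
class, and $\cF$ a coherent sheaf. Then $H^p(X,\cF\otimes L^m)=0$ for all $p>n$
and $m\gg0$.
\end{proposition}

\pf We use descending induction on $p$, for all $\cF$ at once. The case $p>2n$
is trivial. Choose an exact sequence $0\to\cF'\to B\to\cF\to0$ with $B$ locally
free. For $m\gg0$, the group $H^p(X,B\otimes L^m)$ vanishes by Theorem
\ref{thm:main} (iii), and $H^{p+1}(X,\cF'\otimes L^m)$ vanishes by induction.
\epf

\begin{corollary}\label{cor:cd}
Let $D$ be a non-zero effective $\Q$-Cartier divisor on a projective $X$. Then
$H^p(X\setminus D,\cF)=0$ for every algebraic coherent sheaf $\cF$ and $p>n$.
Every subvariety of $X$ of dimension greater than $n$ meets $D$.
\end{corollary}

\pf Replace $D$ by a Cartier multiple, and extend $\cF$ to a coherent sheaf on
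$X$. Then $H^p(X\setminus D,\cF)=\varinjlim_mH^p(X,\cF(mD))$, which vanishes by
Proposition \ref{prop:nample}. A projective variety of dimension $d$ carries a
coherent sheaf with non-zero $H^d$. This gives the second assertion. \epf

\subsection{Direct images under Lagrangian fibrations}\label{sub:split}

We finish by proving Theorem \ref{thm:split}.

\medskip
\noindent{\bf Step 1:\ } Each fiber of $\pi$ is disjoint from the preimage of a
general hyperplane. By Corollary \ref{cor:cd}, all fibers have dimension $n$, as
is also known from \cite{Sch}. Since $X$ is Cohen--Macaulay, $\pi$ is flat. The
relative Kawamata--Viehweg theorem gives $R^i\pi_*L=0$ for $i>0$. By cohomology
and base change, $\mathcal E:=\pi_*L$ is locally free, and
\[
H^i(\C P^n,\mathcal E(k))=H^i(X,L\otimes H^k).
\]

\step{2} Put $x_k=c_1(L\otimes H^k)$. The class $H$ is non-zero, nef and
isotropic, and $x_k$ is ample for $k\gg0$. Hence $q(x_k,H)=q(L,H)>0$ for all
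$k$.

If $q(x_k)>0$, it follows that $x_k$ lies in the positive cone, so it is ample.
Then $H^i(X,L\otimes H^k)=0$ for $i>0$ by the Kawamata--Viehweg theorem.

If $q(x_k)<0$, then $x_k$ is outside the closure of the positive cone. This
closed cone is self-dual, so $q(x_k,A)<0$ for some ample $A$. Then
$H^i(X,L\otimes H^k)=0$ for $i<n$ by Theorem \ref{thm:main} (ii).

\step{3} By assumption, there are no other cases. Therefore
$H^i(\C P^n,\mathcal E(k))=0$ for all $0<i<n$ and all $k\in\Z$. By the criterion
of Horrocks (\cite[Chapter I, Theorem 2.3.1]{OSS}), $\mathcal E$ is a direct sum
of line bundles. \epf

\begin{remark}
The hypothesis on isotropic classes cannot be dropped. Let $X$ be smooth with
$n\geq2$, and suppose that $L=\pi_1^*\cO(2)$ is $\pi$-ample, where $\pi_1$ is a
second Lagrangian fibration over $\C P^n$. By \cite{M}, we have
$H^1(X,L)=H^0(\C P^n,\Omega^1(2))\neq0$, so $\pi_*L$ does not split.
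\end{remark}

\end{document}
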